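\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ah}{\widehat\alpha}
\newcommand{\bh}{\widehat b}
\newcommand{\rl}{\underline\rho}
\newcommand{\ve}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\KL}[2]{D(#1\parallel #2)}

\title{Imperfect Monitoring and Permanent Reputations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under imperfect monitoring, a reputation for noncredible behavior is known to disappear if the uninformed players are short-lived, if the commitment action is pure, or if monitoring satisfies an independence condition. I show that it need not disappear otherwise. Against a long-lived opponent, independence is necessary as well as sufficient for reputations to disappear in every game: whenever it fails, an open set of games has equilibria in which the posterior never leaves the prior. I also derive a relative-entropy formula for the harshest punishment that a player can threaten without revealing his type. For generic monitoring with enough signals, the formula yields a folk theorem with permanent reputations, valid at a small fixed prior and tight, up to boundary points, when the uninformed player uses a pure strategy.
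\end{abstract}

\section{Introduction}

A reputation can rest on a false impression. An opportunistic firm can earn the trust given to a committed one by behaving as a committed firm would \citep{KW,MR,FL92}. \citet{CMS04} show that the impression does not last when actions are monitored with noise. If the commitment action is not credible, uninformed players who face the opportunistic, or normal, type almost surely find this out. The argument has three links. If they never find out, they must come to expect the commitment action from both types. They then best respond to that action. And the normal type, facing this response, stops playing it.

The second link is immediate when the uninformed players are short-lived. A long-lived uninformed player also cares about how her action affects later play. \citet{CMS07} extend the result to such a player when the commitment action is pure, and also when it is mixed and monitoring is \emph{independent}, meaning that her own action does not affect what the signal tells her about his. The case left over is large. Mixed commitments are often the most valuable ones, and independence fails for almost every monitoring structure. Must reputations disappear in this case too? To my knowledge, the question has remained open.

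The answer is no. For every monitoring structure that is not independent, every prior, and every discount factor above one half, there is an open set of games in which the commitment action is not credible and yet, in some equilibrium, the posterior equals the prior forever (Theorem~\ref{thm:perm}). Independence is therefore exactly the condition on monitoring under which reputations always disappear.

I then ask when a reputation can last in a given game. Whenever it lasts, the uninformed player's long-run payoff is at least a number that I call her \emph{covert minmax}, which has an explicit expression in terms of relative entropy (Theorem~\ref{thm:bound}). For generic monitoring with enough signals, this bound and two bounds on the informed player's payoff determine, up to boundary points, the payoffs that patient players can obtain in equilibria with a constant posterior and a pure strategy for the uninformed player (Theorem~\ref{thm:folk}). The prior must be small, but it need not shrink as patience grows. In a natural class of games, an arbitrarily small departure from independence lets the informed player keep his reputation forever while earning approximately his commitment payoff.

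The reason is that, without independence, the normal type's own past actions contain evidence about his opponent's conduct that the public signals lack. He can react to this evidence in a way that averages to zero, given everything she has seen, as long as she conforms. She then cannot tell him from the commitment type, but she would be punished for treating him as one. The commitment strategy itself remains noncredible. What is credible is another strategy that looks the same to her on the equilibrium path.

\paragraph{Related literature.} The closest papers are \citet{CMS04,CMS07}. \citet{Ozd} extends their conclusion to a class of games with two-sided incomplete information. Known ways of sustaining reputations in the long run change the model, by replacing the informed player's type over time \citep{EGW} or by limiting what the uninformed players see of the past \citep{Ek,LS}. Here the type is drawn once and every signal is remembered.

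\citet{MMS} and \citet{KO} show that, under public monitoring, a player can strengthen his opponent's incentives by conditioning on his own past actions. I use this idea under the added constraint that the conditioning be invisible on the equilibrium path. The uninformed player in my equilibria keeps her opponent indifferent, as in \citet{EV}. The geometric part of the folk theorem follows \citet{APS}, \citet{FL94}, and \citet{FLM}; the new part is the treatment of the uninformed player's lowest payoff.

\citet{Gossner} introduced relative entropy as a tool for bounding the value of a reputation. In Proposition~\ref{prop:guarantee}, I discount a finite-horizon entropy inequality and price it with a multiplier, as \citet{Vong} does to bound the informed player's payoff under misspecification. My inequality comes from data processing rather than from the prior, and it protects the uninformed player. \citet{GT} obtain a different entropy-constrained minmax, for a team that seeks to correlate secretly against a third player.

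\section{Motivating example}
\label{sec:example}

Take the product-choice game of \citet{CMS04}, but let the buyer be long-lived. The firm chooses high or low effort, and the buyer chooses an expensive or a cheap product:
\[
\begin{array}{c|cc}
 & b_h & b_l\\ \hline
a_h & 2,3 & 0,2\\
a_l & 3,0 & 1,1
\end{array}
\]
Both actions are hidden. A public signal, $y_h$ or $y_l$, reports effort correctly with probability $9/10$ after $b_h$ and $4/5$ after $b_l$. With probability $\mu_0\in(0,1)$, the firm is committed to choosing $a_l$ with probability $q=1/2-\ve$ in each period. The unique best response to this mixture is $b_h$, against which the normal firm strictly prefers $a_l$. With short-lived buyers, the normal firm would therefore be found out. Suppose instead that both players have discount factor $\delta\ge 9/10$, and let $0<\ve\le(1-\mu_0)(1-\delta)/100$.

The buyer keeps an account $x_t$, starting at $8/5$. Product $b_h$ is due when $x_t\ge8/5$, and $b_l$ is due otherwise. The account moves to $x_{t+1}=[x_t-(1-\delta)\pi_t]/\delta$, where $\pi_t$ depends on the product due and on the signal:
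\[
\begin{array}{c|cc}
 & y_h & y_l\\ \hline
b_h & 15/8 & 25/8\\
b_l & -1/3 & 4/3
\end{array}
\]
The account stays in $[4/3,15/8]$, so $(1-\delta)\sum_t\delta^t\pi_t=8/5$ along every path. Under either effort, the mean of $\pi_t$ is the firm's stage payoff. Hence every strategy of the firm earns $8/5$.

Call the signal \emph{matching} if it is $y_h$ when $b_h$ is due or $y_l$ when $b_l$ is due. After a matching signal, the normal firm next chooses $a_l$ with probability
\[
q+\tfrac12\bigl(\one\{a_t=a_l\}-r_t\bigr),
\]
where $r_t$ is the posterior probability of $a_t=a_l$ computed from the prior $q$, the signal, and the product due. In all other periods it chooses $a_l$ with probability $q$.

A buyer who always buys what is due expects low effort with probability exactly $q$ from both types, so her belief about the type never moves. Buying the other product makes a matching signal more indicative of low effort, so deviations can only raise the expected probability of low effort. The first deviation raises it next period by more than $0.024$ on average, and each unit of this probability costs her at least one. She thus loses more than $0.02(1-\mu_0)$ in present value, whereas buying $b_h$ forever would gain her at most $2\ve/(1-\delta)\le0.02(1-\mu_0)$. The strategies form an equilibrium, and the reputation is permanent. Appendix~\ref{app:example} contains the arithmetic.

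The example relies on the buyer being nearly indifferent. I next set up a model in which to ask which feature of monitoring matters, and how large a temptation can be deterred in this way.

\section{Model}
\label{sec:model}

Player 1 (he) and player 2 (she) are long-lived and share a discount factor $\delta\in(0,1)$. At each date $t=0,1,\ldots$, they simultaneously choose $a_t\in A$ and $b_t\in B$, and a public signal $y_t\in Y$ is drawn from $\rho_{a_t,b_t}\in\Delta(Y)$. The three sets are finite, with at least two elements each. Players observe only their own actions and the signals, and there is no communication or public randomization. Expected stage payoffs are $u(a,b)$ and $v(a,b)$, and repeated-game payoffs are discounted averages. Functions of actions are extended linearly to mixed actions, and $\E_{\alpha,\beta}$ denotes expectation under $\rho_{\alpha,\beta}$. I maintain the full-support and identification conditions of \citet{CMS07}.

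\begin{assumption}\label{as:mon}
(i) $\rl:=\min_{a,b,y}\rho_{a,b}(y)>0$. (ii) For each $b$, the vectors $(\rho_{a,b})_{a\in A}$ are linearly independent. (iii) For each $a$, the vectors $(\rho_{a,b})_{b\in B}$ are linearly independent.
\end{assumption}

By (ii) and (iii), any function of $(a,b)$ is the mean of a function of $(b,y)$, and also the mean of a function of $(a,y)$. Any $u$ and $v$ are therefore consistent with players observing their realized payoffs.

With probability $\mu_0\in(0,1)$, player 1 is a commitment type who plays $\ah\in\Delta(A)$ after every history. Otherwise he is the normal type, whose strategy I denote by $\sigma^1$. Let $S$ be the support of $\ah$. Equilibrium means Nash equilibrium, and its payoff vector lists the payoffs of the normal type and of player 2. The action $\ah$ is \emph{noncredible} if player 2 has a unique stage best response $\bh$ to it and some action in $S$ is not a stage best response to $\bh$.

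Write $h_t$ for the public history, $h_t^1$ and $h_t^2$ for the private histories, and $P$ for the distribution of play conditional on the normal type. Player 2's \emph{forecast} $\alpha_t\in\Delta(A)$ is the distribution of the normal type's action given $h_t^2$. By full support, $\sigma^1$ determines it at every $h_t^2$. Her posterior $\mu_t$ on the commitment type satisfies
\begin{equation}\label{eq:odds}
\frac{\mu_{t+1}}{1-\mu_{t+1}}=\frac{\mu_t}{1-\mu_t}\cdot\frac{\rho_{\ah,b_t}(y_t)}{\rho_{\alpha_t,b_t}(y_t)}.
\end{equation}
These odds are a martingale under $P$, so $\mu_t$ converges almost surely to some $\mu_\infty<1$.

\begin{definition}
The reputation \emph{disappears} in an equilibrium if $P(\mu_\infty=0)=1$. An equilibrium is \emph{pooling} if $P(\mu_t=\mu_0\text{ for all }t)=1$.
\end{definition}

A pure strategy of player 2 is outcome-equivalent to a map $s$ from public histories to $B$. Write $s_t:=s(h_t)$, and call a period with $b_t\ne s_t$ a \emph{deviation}. Say that $\sigma^1$ is \emph{covert given $s$} if $\alpha_t=\ah$ at every history without deviations. By \eqref{eq:odds} and Assumption~\ref{as:mon}, an equilibrium $(\sigma^1,s)$ is pooling if and only if $\sigma^1$ is covert given $s$.

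Finally, let
\[
p(a\mid y,\beta):=\frac{\ah(a)\rho_{a,\beta}(y)}{\rho_{\ah,\beta}(y)}
\]
be the inference about player 1's action drawn from signal $y$ when $(\ah,\beta)$ is played.

\begin{definition}\label{def:indep}
Monitoring is \emph{independent} if $p(\cdot\mid y,b)=p(\cdot\mid y,b')$ for all $y\in Y$ and $b,b'\in B$. It is \emph{fully dependent} if, for every $b\in B$ and every $\beta\in\Delta(B)$ other than $b$, there is $y$ with $p(\cdot\mid y,\beta)\ne p(\cdot\mid y,b)$.
\end{definition}

Independence holds automatically if $\ah$ is pure. It also holds if the signal consists of two independent components, one driven by each player's action. If $\ah$ is not pure, it fails outside a closed null set of monitoring structures.

\section{Benchmark}

\begin{theorem}[\citealp{CMS07}]\label{thm:cms}
If monitoring is independent and $\ah$ is noncredible, then the reputation disappears in every equilibrium, for every $\delta$ and $\mu_0$.
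\end{theorem}

Under independence, what player 2 believes about player 1's past actions depends only on the signals. If she expects $\ah$ after every signal history when she conforms, then she also expects it when she deviates, and nothing stops her from playing $\bh$. Definition~\ref{def:indep} restricts only the actions in $S$, so that one statement covers both pure and mixed commitment actions. Because this formulation differs slightly from the original, I include a proof. All proofs are in Appendix~\ref{app:proofs}.

\section{Permanence}

The benchmark extends to no other monitoring structure.

\begin{theorem}[Permanence]\label{thm:perm}
Suppose monitoring is not independent. For every $\delta\in(1/2,1)$ and $\mu_0\in(0,1)$, there is a nonempty open set of stage payoffs $(u,v)$ for which $\ah$ is noncredible and a pooling equilibrium exists.
\end{theorem}

Thus, given $\rho$ and $\ah$, reputations disappear in all equilibria of all games in which $\ah$ is noncredible if and only if monitoring is independent. When independence fails, player 2 may learn nothing at all about the type.

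The proof generalizes the example. Player 2 switches between two actions that lead to different inferences, in a way that makes player 1 indifferent. Each period, he computes the likelihood ratio of his own last action, given the signal, between her deviating and her conforming. He shifts his next action against her in proportion to this ratio minus one. Given her information, the ratio has mean one if she has conformed, and a larger mean after some signals if she has just deviated.

\section{The covert minmax}
\label{sec:minmax}

I now fix the stage game and ask how severe a covert threat can be. Let $D$ denote relative entropy. For $b\in B$, $\alpha\in\Delta(S)$, and $\beta\in\Delta(B)$, define
\begin{equation}\label{eq:gamma}
\Gamma_b(\alpha,\beta):=\sum_{a\in S}\alpha(a)\KL{\rho_{a,\beta}}{\rho_{a,b}}-\KL{\rho_{\alpha,\beta}}{\rho_{\ah,b}}.
\end{equation}
Suppose $b$ is prescribed and $(\alpha,\beta)$ is played. The first term is the rate at which player 1 gathers evidence of a deviation. The second is the rate at which the public signals depart from their equilibrium distribution. A covert strategy cannot display more evidence than it has gathered. Player 2's \emph{covert minmax} prices this constraint:
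\begin{equation}\label{eq:V}
V:=\sup_{\lambda\ge0}\ \min_{b\in B}\ g_\lambda(b),\qquad
g_\lambda(b):=\max_{\beta\in\Delta(B)}\ \min_{\alpha\in\Delta(S)}\bigl[v(\alpha,\beta)-\lambda\Gamma_b(\alpha,\beta)\bigr].
\end{equation}
Setting $\lambda=0$ gives her ordinary minmax against actions in $S$. Under independence, $V=\max_bv(\ah,b)$ (Lemma~\ref{lem:V}), so covert threats have no force.

\begin{proposition}\label{prop:guarantee}
If $\sigma^1$ is covert given $s$, and $s$ is a best response to $\sigma^1$ for some prior, then player 2's payoff is at least $V$.
\end{proposition}

Player 1 must in turn be willing to use every action in $S$. Let $\Pi$ be the set of pairs $(b,\pi)\in B\times\R^Y$ such that $\E_{a,b}[\pi]\ge u(a,b)$ for all $a\in A$, with equality for $a\in S$. Define
\[
\underline U:=\inf_{(b,\pi)\in\Pi}\max_y\pi(y),\qquad
\overline U:=\sup_{(b,\pi)\in\Pi}\min_y\pi(y).
\]
These are the score bounds of \citet{FL94} with player 1's action fixed at $\ah$. Let $\underline u:=\min_{\beta\in\Delta(B)}\max_au(a,\beta)$ be his minmax, so that $\underline u\le\underline U$. Put
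\begin{align*}
\cH&:=\{(u(\ah,\beta),v(\ah,\beta)):\beta\in\Delta(B)\},\\
\cW^+&:=\{w\in\cH:w_1\ge\underline u,\ w_2\ge V\},\\
\cW&:=\{w\in\cH:\underline U\le w_1\le\overline U,\ w_2\ge V\}.
\end{align*}

\begin{theorem}[Payoff bounds]\label{thm:bound}
Fix any $\delta$, $\mu_0$, and equilibrium.
\begin{enumerate}
\item[(i)] $P$-almost surely on $\{\mu_\infty>0\}$, every limit point of the average payoff $T^{-1}\sum_{t<T}(u(a_t,b_t),v(a_t,b_t))$ lies in $\cW^+$. It lies in $\cW$ if player 2's strategy is pure.
\item[(ii)] If the equilibrium is pooling and player 2's strategy is pure, then its payoff vector lies in $\cW$.
\end{enumerate}
\end{theorem}

In particular, if $\cW^+$ is empty, the reputation disappears in every equilibrium, whether or not monitoring is independent. The link to Proposition~\ref{prop:guarantee} is that, on paths where the reputation survives, continuation play accumulates at profiles in which player 1 is covert.

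\section{A folk theorem}

Monitoring has \emph{full rank} if the vectors $(\rho_{a,b})_{(a,b)\in A\times B}$ are linearly independent. If $|Y|\ge|A||B|$ and $\ah$ is not pure, full rank and full dependence hold on an open set of monitoring structures with full measure (Appendix~\ref{app:generic}). Under these conditions the bounds are attained.

\begin{theorem}[Folk theorem]\label{thm:folk}
Suppose monitoring has full rank and is fully dependent, and player 2 has a unique stage best response to $\ah$. For every $w$ in the interior of $\cW\subseteq\R^2$, there are $\overline\mu>0$ and $\overline\delta<1$ such that, for all $\mu_0\le\overline\mu$ and $\delta\ge\overline\delta$, some pooling equilibrium in which player 2's strategy is pure has payoff vector $w$.
\end{theorem}

The threshold $\overline\mu$ does not depend on $\delta$. This matters because a patient player 2 has much to gain from deviating for a while to see whether anyone punishes her, and then exploiting the commitment type if no one does. The equilibrium must make such experiments expensive. The construction has three steps.

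\paragraph{Step 1.} Player 1 can covertly hold player 2 close to $V$, while reacting negligibly unless she deviates in a positive fraction of periods. Below, $\|\cdot\|$ is the $\ell^1$ norm.

\begin{proposition}\label{prop:punish}
Suppose monitoring has full rank and is fully dependent, and let $V'>V$. There is $c_0>0$ such that, for every large $m$, the $m$-period game has a strategy $\sigma^1$ using only actions in $S$ and a pure strategy $s$ for which:
\begin{enumerate}
\item[(i)] $\sigma^1$ is covert given $s$;
\item[(ii)] against $\sigma^1$, every strategy of player 2 yields $\E[\sum_{t<m}v(a_t,b_t)]\le mV'$;
\item[(iii)] $\|\alpha_t-\ah\|\le e^{-c_0m}$ at every history with at most $c_0m$ deviations.
\end{enumerate}
\end{proposition}

Player 1 punishes only at private histories that a conforming player 2 regards as exponentially unlikely, whatever signals she has seen. A tiny adjustment at his other private histories then restores her forecast to exactly $\ah$. A potential function in the spirit of \citet{Blackwell} adjusts the multiplier $\lambda$ to the stock of evidence he holds.

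\paragraph{Step 2.} Proposition~\ref{prop:punish} caps her payoff but does not make $s$ optimal. Public adjustments of her continuation payoff do so, except on rare signal paths along which they would push that payoff too low. On those paths she is put to a \emph{test}: she must take a costly action for a while, with no public enforcement. Player 1 records a private statistic during the test. He lets it affect his action in one later period, the \emph{audit}, whose signal has a large effect on her continuation payoff. Only the most recent test is audited. This suffices because, by Step 1, tests rarely recur under any strategy of hers.

\paragraph{Step 3.} I make the length of each phase a small fixed fraction of $1/(1-\delta)$. Each deviation then costs player 2 an amount bounded away from zero, but separates the two types' signal distributions by only $O(1-\delta)$ in total variation. Its value as an experiment is thus $O(\mu_0)$, uniformly in $\delta$.

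\begin{remark}[Scope of the characterization]
Theorems~\ref{thm:cms} and~\ref{thm:perm} and the bound $\cW^+$ place no restriction on strategies. I do not determine which points of $\cW^+\setminus\cW$ are attainable when player 2 randomizes. Theorem~\ref{thm:folk} is also silent when $\cW$ has empty interior, as it does when she has only two actions.
\end{remark}

\section{Robustness of disappearance}

Does the benchmark survive small departures from independence? The answer depends on the game. Suppose player 2 has a unique stage best response $\bh$ to $\ah$, and write $\widehat u:=u(\ah,\bh)$ and $\widehat v:=v(\ah,\bh)$ for the commitment payoffs.

\begin{proposition}\label{prop:robust}
Suppose $\widehat u<\underline u$. Every independent monitoring structure has a neighborhood in which the reputation disappears in every equilibrium, for every $\delta$ and $\mu_0$.
\end{proposition}

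\begin{proposition}\label{prop:fragile}
Suppose monitoring has full rank and is fully dependent, $v(\cdot,\bh)$ is not constant on $S$, and $\underline U<\widehat u<\overline U$. Then $(\widehat u,\widehat v)$ is a limit of interior points of $\cW$.
\end{proposition}

The condition $\underline U<\widehat u<\overline U$ says that player 2 can both reward and punish player 1 relative to his commitment payoff. For example, suppose she has actions $b^-$ and $b^+$ with
\begin{equation}\label{eq:carrot}
\max_{a\in A}u(a,b^-)<\widehat u<\min_{a\in S}u(a,b^+),
\end{equation}
as does a buyer who can order much less or much more than her best response. Then the condition holds whenever monitoring is precise enough. It also persists under small changes in $\rho$ (Appendix~\ref{app:generic}). In such games, reputations for noncredible mixed actions disappear under independent monitoring. Yet arbitrarily close monitoring structures admit, at a small fixed prior and all high discount factors, pooling equilibria with approximately the commitment payoffs.

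\appendix

\section{Omitted details}

\subsection{Calculations for the example}
\label{app:example}

If $x_t\in[8/5,15/8]$, then $\pi_t\ge x_t$, so $x_t\ge x_{t+1}\ge(8/5-25/80)/0.9>4/3$. If $x_t\in[4/3,8/5)$, then $\pi_t\le x_t$, so $x_t\le x_{t+1}\le(8/5+1/30)/0.9<15/8$. The firm's probabilities lie in $(0,1)$ because $0.499\le q<1/2$ and $0<r_t<4/5$.

After $y_l$, the likelihood ratio of $a_l$ to $a_h$ is $4$ under $b_l$ and $9$ under $b_h$. After $y_h$, it is $1/9$ under $b_h$ and $1/4$ under $b_l$. A deviation thus raises this ratio at the matching signal. Since the posterior increases with the prior, induction shows that the forecast of $a_l$ is at least $q$ at every history. The first deviation raises the next forecast, in expectation, by
\[
\frac12\cdot\frac{q(1-q)(0.9\cdot0.2-0.1\cdot0.8)}{z}=\frac{q(1-q)}{20z},
\]
where $z\in\{0.2+0.6q,\ 0.9-0.8q\}$ is the probability of a matching signal when the buyer conforms. As $z\le0.5008$, this exceeds $0.024$. The resulting loss exceeds $0.024\,\delta(1-\mu_0)>0.02(1-\mu_0)$. Finally, $v(\ah,b_h)-v(\ah,b_l)=2\ve$.

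\subsection{The conditions on monitoring}
\label{app:generic}

Let $|Y|\ge|A||B|$, and fix distinct $a,a'\in S$. For $b'\ne b$, define $z_{b,b'}\in\R^Y$ by
\[
z_{b,b'}(y):=\rho_{a,b'}(y)\rho_{a',b}(y)-\rho_{a',b'}(y)\rho_{a,b}(y).
\]
If $\beta$ gives the same inferences as $b$, then $\sum_{b'\ne b}\beta(b')z_{b,b'}=0$. Full dependence therefore holds if $(z_{b,b'})_{b'\ne b}$ is linearly independent for each $b$. For a given $b$, this requires a polynomial in $\rho$ to be nonzero. The polynomial is nontrivial: when $\rho_{a,b}$ and $\rho_{a',b}$ are uniform, the $z_{b,b'}$ can be any $|B|-1$ small vectors with zero sum. Full rank is likewise the nonvanishing of a nontrivial polynomial. Both conditions thus hold on an open set of full measure.

Next, let $Y=A\times B$ and let $\rho$ approach perfect monitoring. For any $\varphi:A\times B\to\R$, the function of $y$ whose mean under each $(a,b)$ is $\varphi(a,b)$ converges to $\varphi$. Take first $\varphi(a,b)=u(a,b^-)$. Then take $\varphi(a,b)=u(a,b^+)$ for $a\in S$ and $\varphi(a,b)=\max u$ otherwise. Under \eqref{eq:carrot}, the resulting elements of $\Pi$ give $\underline U<\widehat u<\overline U$. Finally, by Assumption~\ref{as:mon}(ii), a small change in $\rho$ can be offset by a small change in $\pi$ that preserves $(\E_{a,b}[\pi])_{a\in A}$, so these strict inequalities persist.

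\section{Proofs}
\label{app:proofs}

Whenever $|S|\ge2$, fix a nonzero $d\in\R^A$ with $\ah\pm d\in\Delta(S)$, and a function $\chi:A\to\R$, extended linearly, with $\chi(\ah)=0$ and $\chi(d)=1$. Under full rank, fix a linear map that assigns to each $\varphi:A\times B\to\R$ a function on $Y$ whose mean under every $(a,b)$ is $\varphi(a,b)$. I call this function the \emph{estimator} of $\varphi$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:V}
Let $G_\lambda(b):=\max_\beta[v(\ah,\beta)-\lambda\Gamma_b(\ah,\beta)]$, so that $g_\lambda(b)\le G_\lambda(b)$.
\begin{enumerate}
\item[(i)] $\Gamma_b(\ah,\beta)\ge0$, and $\min_bv(\ah,b)\le V\le\max_bv(\ah,b)$.
\item[(ii)] Under independence, $V=\max_bv(\ah,b)$.
\item[(iii)] Under full dependence, $G_\lambda(b)$ decreases to $v(\ah,b)$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives
\[
\Gamma_b(\ah,\beta)=\sum_y\rho_{\ah,\beta}(y)\KL{p(\cdot\mid y,\beta)}{p(\cdot\mid y,b)}\ge0,
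\]
and hence the upper bound on $V$. Under full dependence, this continuous function of $\beta$ vanishes only at $b$, so (iii) follows by compactness.

Suppose $b'\in B$ gives the same inferences as $b$. Then $\rho_{a,b'}(y)/\rho_{a,b}(y)=\rho_{\ah,b'}(y)/\rho_{\ah,b}(y)$ for all $a\in S$, and substitution in \eqref{eq:gamma} yields $\Gamma_b(\alpha,b')=-\KL{\rho_{\alpha,b'}}{\rho_{\ah,b'}}$. By Assumption~\ref{as:mon}(ii), this is negative unless $\alpha=\ah$. Compactness gives $\liminf_{\lambda\to\infty}g_\lambda(b)\ge v(\ah,b')$. Taking $b'=b$ proves the lower bound in (i). Under independence every $b'$ qualifies, which proves (ii).
\end{proof}

The next lemma is a standard merging argument; see \citet{BD}.

\begin{lemma}\label{lem:merge}
Let $\cF_t$ be generated by one player's private history at $t$ and that player's date-$t$ action. The following hold $P$-almost surely.
\begin{enumerate}
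\item[(i)] If $E\in\cF_\infty$ and uniformly bounded random variables $X_t$ tend to zero on $E$, then $\E[|X_{t+k}|\mid\cF_t]\to0$ on $E$ for every $k\ge0$.
\item[(ii)] Let $q_t$ be the distribution of $y_t$ given $\cF_t$, let $q_t'\in\Delta(Y)$ be $\cF_t$-measurable, and put $L_t:=\prod_{j<t}q_j'(y_j)/q_j(y_j)$. Then $L_t$ has a finite limit, and $\|q_t'-q_t\|\to0$ on $\{L_\infty>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $T$, the limit superior in (i) is at most $\E[\sup_{j\ge T}|X_j|\mid\cF_\infty]$, by martingale convergence. This tends to zero on $E$ as $T\to\infty$. In (ii), $L_t$ is a nonnegative martingale. The bounded variables $X_t:=|q'_t(y_t)/q_t(y_t)-1|$ tend to zero on $\{L_\infty>0\}$, and $\E[X_t\mid\cF_t]=\|q_t'-q_t\|$. Apply (i).
\end{proof}

Applying both parts to \eqref{eq:odds}, and using Assumption~\ref{as:mon}(ii), gives for every $k\ge0$
\begin{equation}\label{eq:merge}
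\E\bigl[\|\alpha_{t+k}-\ah\|\mid h_t^2,b_t\bigr]\to0\qquad\text{almost surely on }\{\mu_\infty>0\}.
\end{equation}
Let $V_t$ be player 2's normalized continuation payoff under $P$, given $(h_t^2,b_t)$.

\begin{lemma}\label{lem:limit}
Fix an equilibrium. On $P$-almost every path with $\mu_\infty>0$, every increasing sequence of dates has a subsequence along which the following holds. There is a pair $(\sigma^{1*},s)$ such that $\sigma^{1*}$ is covert given $s$, $s$ is a best response to $\sigma^{1*}$ at prior $\mu_\infty$, $b_t$ equals the initial action of $s$, and $V_t$ converges to player 2's payoff under $(\sigma^{1*},s)$.
\end{lemma}

\begin{proof}
Given $(h_t^2,b_t)$, player 2's belief about $h_t^1$ induces a mixture of normal-type continuation strategies. By Kuhn's theorem, it is equivalent to a behavior strategy. Her own continuation strategy, beginning with $b_t$, is a best response to it at prior $\mu_t$. Behavior strategies form compact sets in the product topology. Payoffs are continuous in the strategies and the prior, and by full support the forecast at each history is continuous in player 1's strategy.

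Pass to a subsequence along which $b_t$ is constant and the continuation profiles converge to $(\sigma^{1*},\sigma^{2*})$. Then $\sigma^{2*}$ is a best response at prior $\mu_\infty$. By \eqref{eq:merge}, the forecast is $\ah$ at every history that $\sigma^{2*}$ reaches. Her payoff is thus the same against both types, so $V_t$ converges to her optimal value. Let $s$ select, at each history it reaches, an action to which $\sigma^{2*}$ gives positive probability. Such actions attain the maximum in the Bellman equation of her discounted decision problem, so $s$ is also optimal. It reaches only histories that $\sigma^{2*}$ reaches, so $\sigma^{1*}$ is covert given $s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:guarantee}}

Fix $\lambda\ge0$. Let player 2 play, at each public history and with fresh randomization, a mixed action $\beta_t$ attaining the maximum in $g_\lambda(s_t)$. Let $P'$ be the resulting distribution of player 1's actions and the signals under $\sigma^1$, and let $P^0$ be their distribution under $(\sigma^1,s)$. By full support, the two have the same null finite histories. By covertness, only actions in $S$ occur under $P^0$. Hence the $P'$-distribution $\overline\alpha_t$ of $a_t$ given $h_t$ belongs to $\Delta(S)$.

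By the chain rule, the relative entropy of $P'$ with respect to $P^0$ over the first $T$ periods is
\[
\sum_{t<T}\E_{P'}\Bigl[\sum_a\overline\alpha_t(a)\KL{\rho_{a,\beta_t}}{\rho_{a,s_t}}\Bigr].
\]
By covertness, the relative entropy of their marginals on signals is
\[
\sum_{t<T}\E_{P'}\bigl[\KL{\rho_{\overline\alpha_t,\beta_t}}{\rho_{\ah,s_t}}\bigr].
\]
Taking marginals cannot increase relative entropy, so $\sum_{t<T}\E_{P'}[\Gamma_{s_t}(\overline\alpha_t,\beta_t)]\ge0$ for every $T$. Summing these inequalities with weights $(1-\delta)\delta^{T-1}$ gives $\sum_t\delta^t\E_{P'}[\Gamma_{s_t}(\overline\alpha_t,\beta_t)]\ge0$. By the choice of $\beta_t$,
\[
v(\overline\alpha_t,\beta_t)\ge\min_bg_\lambda(b)+\lambda\Gamma_{s_t}(\overline\alpha_t,\beta_t).
\]
Her payoff against $\sigma^1$ is therefore at least $\min_bg_\lambda(b)$. The commitment strategy is also covert given $s$, so the same bound holds against it. Since $s$ is a best response and $\lambda$ is arbitrary, $s$ yields at least $V$.\qed

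\subsection{Proof of Theorem~\ref{thm:cms}}

Almost surely on $\{\mu_\infty>0\}$, we have $b_t=\bh$ for all large $t$. Otherwise Lemma~\ref{lem:limit} would give a pair $(\sigma^{1*},s)$ with $s_0\ne\bh$, in which player 2 earns less than $v(\ah,\bh)$. This contradicts Proposition~\ref{prop:guarantee} and Lemma~\ref{lem:V}(ii).

Fix $T$, and let $E_T:=\{b_t=\bh\text{ for all }t\ge T\}$. Let $P'$ be the distribution of play when player 2 follows her equilibrium strategy before $T$ and plays $\bh$ from then on. Then $L_t:=P'(h_t^1)/P(h_t^1)\ge P(E_T\mid h_t^1)$, so $L_\infty>0$ almost surely on $E_T$. By Lemma~\ref{lem:merge}(ii) for player 1 and Assumption~\ref{as:mon}(iii), his belief about $b_t$ converges to $\bh$ on $\{L_\infty>0\}$. By part (i), for each $k$, the probability given $(h_t^1,a_t)$ that she departs from $\bh$ in the next $k$ periods tends to zero there.

Changing his continuation strategy multiplies this probability by at most $\rl^{-k}$. On $E_T$, he can therefore eventually secure a continuation payoff arbitrarily close to $\max_au(a,\bh)$. Let $a^\circ\in S$ not be a best response to $\bh$. His equilibrium continuation payoff on playing $a^\circ$ is at most $(1-\delta)u(a^\circ,\bh)+\delta\max_au(a,\bh)+o(1)$. Hence he plays $a^\circ$ finitely often on each $E_T$, and so on $\{\mu_\infty>0\}$. Lemma~\ref{lem:merge}(i) for player 2 gives $\alpha_t(a^\circ)\to0$ on that event, whereas \eqref{eq:merge} gives $\alpha_t(a^\circ)\to\ah(a^\circ)>0$. The event is therefore null.\qed

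\subsection{Proof of Theorem~\ref{thm:perm}}

Since independence fails, $|S|\ge2$, and there are actions $b^0,b^1$ whose inferences differ at some signal. Put $B^\circ:=\{b^0,b^1\}$ and
\[
u^\circ(a,b):=\one\{b=b^1\},\qquad v^\circ(a,b):=-\chi(a)-2\cdot\one\{b\notin B^\circ\}.
\]
I show that every $(u,v)$ near $(u^\circ,v^\circ)$ has a pooling equilibrium. This suffices, because $\ah$ is noncredible on the open dense set of payoffs where $v(\ah,\cdot)$ has a unique maximizer and no $u(\cdot,b)$ is constant on $S$.

\paragraph{Step 1.} I define player 2's strategy $s$. Let $\ve:=\delta-1/2$. For $u$ near $u^\circ$ and $i\in\{0,1\}$, Assumption~\ref{as:mon}(ii) gives $\pi^i:Y\to[i-\ve,i+\ve]$ with $\E_{a,b^i}[\pi^i]=u(a,b^i)$ for all $a$. Set
\[
x_0:=\tfrac12,\qquad i_t:=\one\{x_t\ge\tfrac12\},\qquad s_t:=b^{i_t},\qquad x_{t+1}:=\frac{x_t-(1-\delta)\pi^{i_t}(y_t)}{\delta}.
\]
If $x_t\in[1/2,1-\ve]$, then $x_t\ge x_{t+1}\ge[1/2-(1-\delta)(1+\ve)]/\delta=\ve$. The other case is symmetric, so $x_t\in[\ve,1-\ve]$ for all $t$. Hence $(1-\delta)\sum_t\delta^t\pi^{i_t}(y_t)=1/2$ along every path, and every strategy of player 1 earns $1/2$ against $s$.

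\paragraph{Step 2.} I define $\sigma^1$. For $b\in B^\circ$, let $b'$ be the other element of $B^\circ$. For a small $\theta>0$ and $a\in S$, put
\[
f_b(a,y):=\theta\Bigl[\frac{p(a\mid y,b')}{p(a\mid y,b)}-1\Bigr].
\]
Its mean under $p(\cdot\mid y,b)$ is zero. Its mean under $p(\cdot\mid y,b')$ is $\theta$ times a chi-squared divergence, so it is nonnegative for every $y$ and positive for some $y$. The normal type plays $\ah$ at date $0$ and $\ah+f_{s_t}(a_t,y_t)d$ at date $t+1$.

The forecast is $\ah+e_td$, where $e_0=0$ and $e_{t+1}$ is the posterior mean of $f_{s_t}(a_t,y_t)$ given $(b_t,y_t)$ under the prior $\ah+e_td$. By full support, the posterior is Lipschitz in the prior. We can therefore choose $\theta$ so that $|f_b|\le1/2$ and
\begin{equation}\label{eq:bias}
\Bigl|e_{t+1}-\sum_{a\in S}p(a\mid y_t,b_t)f_{s_t}(a,y_t)\Bigr|\le\frac{|e_t|}4.
\end{equation}
In particular, $e_t=0$ at every history without deviations, so $\sigma^1$ is covert given $s$.

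\paragraph{Step 3.} I check player 2's incentives. Take a pure strategy, condition on a history at which it first deviates, and count dates from there. Her posterior at that history is $\mu_0$. Against the normal type, let $K_1:=\E\sum_t\delta^t|e_t|$ and $K_2:=\E\sum_t\delta^t\one\{b_t\notin B^\circ\}$. By \eqref{eq:bias},
\[
\max\{-e_{t+1},0\}\le|e_t|/4+\one\{b_t\notin B^\circ\}/2,
\]
so $\E\sum_t\delta^te_t\ge K_1/2-K_2$. Her discounted sum of $v^\circ$ against the normal type is thus at most $-K_1/2-K_2$. If the first deviation is outside $B^\circ$, then $K_2\ge1$. Otherwise $K_1\ge\delta\E[e_1]>0$, where $\E[e_1]$ depends only on which of the two actions was prescribed. Hence the sum is at most $-c$, for a constant $c>0$ that does not depend on the history, her strategy, or $u$.

Against the commitment type the sum is at most zero, and conforming yields zero against both types. Under $v^\circ$, deviating therefore loses at least $(1-\mu_0)c$. It remains unprofitable whenever $2\max|v-v^\circ|<(1-\delta)(1-\mu_0)c$.\qed

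\subsection{Proof of Theorem~\ref{thm:bound}}

Write $X_t\sim X_t'$ if $T^{-1}\sum_{t<T}(X_t-X_t')\to0$ almost surely. Any function $\varphi(a,b)$ is the mean of a function of the signal and either player's own action. The strong law for bounded martingale differences, applied to that function in the full filtration and in that player's filtration, gives
\[
\varphi(a_t,b_t)\sim\varphi(\alpha_t,b_t)\qquad\text{and}\qquad\varphi(a_t,b_t)\sim\E[\varphi(a_t,b_t)\mid h_t^1].
\]
By the first relation and \eqref{eq:merge}, limit points of average payoffs lie in $\cH$ on $\{\mu_\infty>0\}$.

Let $U_t$ be the normal type's normalized continuation payoff given $h_t^1$. Since $U_t=\E[(1-\delta)u(a_t,b_t)+\delta U_{t+1}\mid h_t^1]$, the strong law also gives $U_t\sim u(a_t,b_t)$. In the same way, $V_t\sim v(a_t,b_t)$. We have $U_t\ge\underline u$, because he can best respond to his belief about $b_t$ in each period. Lemma~\ref{lem:limit} and Proposition~\ref{prop:guarantee} give $\liminf_tV_t\ge V$ on $\{\mu_\infty>0\}$. This proves the claim for $\cW^+$.

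Now let player 2 use a pure strategy $s$. Then $U_t=U(h_t)$, where $U(h)$ is the value of a best response to $s$ from public history $h$. Call $h$ \emph{regular} if the on-path forecast at $h$ gives positive probability to each action in $S$. At a regular $h$, each of these actions attains the maximum in his Bellman equation. Thus $(s(h),\pi)\in\Pi$ for $\pi(y):=[U(h)-\delta U(hy)]/(1-\delta)$, and there are signals $y,y'$ with
\[
U(h)\le(1-\delta)\overline U+\delta U(hy),\qquad U(h)\ge(1-\delta)\underline U+\delta U(hy').
\]
If $h$ and all its extensions by fewer than $k$ signals are regular, iteration gives
\begin{equation}\label{eq:iter}
(1-\delta^k)\underline U+\delta^k\min u\le U(h)\le(1-\delta^k)\overline U+\delta^k\max u.
\end{equation}
Each such extension has conditional probability at least $\rl^k$. By \eqref{eq:merge}, on $\{\mu_\infty>0\}$, \eqref{eq:iter} therefore holds at $h_t$ for all large $t$. Letting $k\to\infty$ completes (i).

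In (ii), every history is regular, so \eqref{eq:iter} holds at the initial history for all $k$. The payoff vector lies in $\cH$ by covertness, and Proposition~\ref{prop:guarantee} bounds its second coordinate.\qed

\subsection{Proof of Proposition~\ref{prop:punish}}

Fix $V''\in(V,V')$. A \emph{rule} is a triple $r=(b^r,\alpha^r,k^r)$, where $b^r\in B$, and $\alpha^r$ and each $k^r(\cdot\mid y)$ are strictly positive distributions on $S$. Define
\[
\psi_r(a,y):=\log\frac{k^r(a\mid y)\,\rho_{\ah,b^r}(y)}{\alpha^r(a)\,\rho_{a,b^r}(y)},\qquad
\Psi_r(\beta):=\sum_{a\in S}\sum_y\alpha^r(a)\rho_{a,\beta}(y)\psi_r(a,y).
\]

\paragraph{Step 1.} I select a finite set of rules. Given $b^r$, $\alpha^r$, and $\beta$, the quantity $\Psi_r(\beta)$ is maximized by $k^r(a\mid y)=\alpha^r(a)\rho_{a,\beta}(y)/\rho_{\alpha^r,\beta}(y)$, and the maximum is $\Gamma_{b^r}(\alpha^r,\beta)$. The function $v(\alpha^r,\beta)-\lambda\Psi_r(\beta)$ is continuous and affine in $\beta$. It is convex in $(\alpha^r,k^r)$, because $x\log(x/z)$ is jointly convex. Since $\Delta(B)$ is compact, the minimax theorem \citep{Sion} gives
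\[
\inf_{\alpha^r,k^r}\ \max_\beta\bigl[v(\alpha^r,\beta)-\lambda\Psi_r(\beta)\bigr]=g_\lambda(b^r).
\]
For every $\lambda\ge0$, some rule therefore satisfies
\begin{equation}\label{eq:rule}
v(\alpha^r,b)-\lambda\Psi_r(b)<V''\qquad\text{for all }b\in B.
\end{equation}
With $\alpha^r$ fixed at $\ah$, the same argument gives the value $G_\lambda(b^r)$. By Lemma~\ref{lem:V}(i) and (iii), there are thus $\overline\lambda>0$ and a rule $\overline r$ with $\alpha^{\overline r}=\ah$ that satisfy \eqref{eq:rule}. Since \eqref{eq:rule} is an open condition in $\lambda$, compactness gives a selection $r(\lambda)$ on $[0,\overline\lambda]$ that satisfies it, takes finitely many values, and has $r(\overline\lambda)=\overline r$.

\paragraph{Step 2.} I define the strategies and prove (i). Choose $\theta>0$ with $V''+2\theta\overline\lambda<V'$. Define $\Phi:\R\to\R$ by $\Phi(0)=0$ and by letting $\Phi'$ equal $\overline\lambda$ on $(-\infty,\theta]$, equal zero on $[2\theta,\infty)$, and be affine in between. Then $\Phi\le2\theta\overline\lambda$. Let $\widetilde\psi_r$ be the estimator of $(a,b)\mapsto\Psi_r(b)$, and set
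\[
Z_t:=\sum_{j<t}\psi_{r_j}(a_j,y_j),\quad
\widetilde Z_t:=\sum_{j<t}\widetilde\psi_{r_j}(y_j),\quad
\lambda_t:=\Phi'(\widetilde Z_t/m),\quad r_t:=r(\lambda_t).
\]
All of these except $Z_t$ are public. Let $s_t:=b^{r_t}$. Player 1 is \emph{active} at $t$ if $|Z_j-\widetilde Z_j|\le\theta m/2$ for all $j\le t$. Let $\omega_t$ be the probability that he is active given $h_t$ when player 2 follows $s$; it is determined by his strategy before $t$.

If $\widetilde Z_t\le\theta m$, he plays $\alpha^{r_t}=\ah$. If $\widetilde Z_t>\theta m$, he plays $\alpha^{r_t}$ when active, and otherwise plays
\begin{equation}\label{eq:offset}
\ah+\frac{\omega_t}{1-\omega_t}(\ah-\alpha^{r_t}).
\end{equation}
Suppose inductively that the strategy is well defined and covert before $t$, and let $\widetilde Z_t>\theta m$. Under $s$, the history $h_t$ has probability $\prod_{j<t}\rho_{\ah,s_j}(y_j)$. An action sequence after which he is active has $Z_t\ge\theta m/2$, and its probability given $h_t$ is
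\[
\prod_{j<t}\frac{\alpha^{r_j}(a_j)\rho_{a_j,s_j}(y_j)}{\rho_{\ah,s_j}(y_j)}=e^{-Z_t}\prod_{j<t}k^{r_j}(a_j\mid y_j).
\]
Summing over such sequences gives $\omega_t\le e^{-\theta m/2}$. For large $m$, \eqref{eq:offset} therefore belongs to $\Delta(S)$, and it makes the forecast at $t$ equal to $\ah$. This completes the induction and proves (i).

\paragraph{Step 3.} I prove (ii). Fix a strategy of player 2, and suppose first that player 1 always plays $\alpha^{r_t}$. By \eqref{eq:rule}, $\E[v(a_t,b_t)]\le V''+\E[\lambda_t\widetilde\psi_{r_t}(y_t)]$. Since $\Phi'$ is Lipschitz and there are finitely many rules,
\[
\lambda_t\widetilde\psi_{r_t}(y_t)\le m\Phi(\widetilde Z_{t+1}/m)-m\Phi(\widetilde Z_t/m)+O(1/m).
\]
Her total payoff is thus at most $mV''+2\theta\overline\lambda m+O(1)$. Moreover, $Z_t-\widetilde Z_t$ is a martingale with bounded increments. By Kolmogorov's inequality, he remains active throughout with probability $1-O(1/m)$. His actual strategy agrees with this one while he is active, so it changes her total payoff by $O(1)$. All bounds are uniform over her strategies, which proves (ii) for large $m$.

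\paragraph{Step 4.} I prove (iii). If $\widetilde Z_t\le\theta m$, the forecast is $\ah$. Otherwise, let $\omega_t'$ be her posterior that he is active, at a history with $j$ deviations. Each deviation multiplies the likelihood of each of his action sequences by a factor in $[\rl,1/\rl]$, so $\omega_t'\le\rl^{-2j}\omega_t$. Hence, for large $m$,
\[
\|\alpha_t-\ah\|=\frac{|\omega_t'-\omega_t|}{1-\omega_t}\,\|\alpha^{r_t}-\ah\|\le4\rl^{-2j}e^{-\theta m/2}.
\]
Any $c_0>0$ with $c_0(1+2\log(1/\rl))<\theta/2$ gives (iii) for large $m$.\qed

\subsection{Proof of Theorem~\ref{thm:folk}}

Fix $w$ in the interior of $\cW$. Then $w$ is interior to $\cH$, $\underline U<w_1<\overline U$, and $w_2>V$. Full dependence implies $|S|\ge2$. Let $\bh$ be the best response to $\ah$, and let $|\cdot|$ be the Euclidean norm.

A \emph{block} of length $N$ consists of an $N$-period pure strategy $s$, a strategy of player 1 that uses only $S$ and is covert given $s$, and \emph{assessments} $\pi_t=(\pi_t^1,\pi_t^2):Y\to\R^2$. Each $\pi_t$ is determined by the earlier signals in the block and satisfies
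\begin{equation}\label{eq:assess}
(s_t,\pi_t^1)\in\Pi,\qquad\E_{\ah,s_t}[\pi_t^2]=v(\ah,s_t).
\end{equation}
Let $Q_t(a,b):=v(a,b)-\E_{a,b}[\pi_t^2]$, and let $J$ be the number of deviations in the block. Expectations are taken against the normal type unless indicated otherwise.

\begin{lemma}\label{lem:block}
There are $c,C>0$ such that, for every large $m$ and every unit vector $\nu\in\R^2$, some block of length $N\le Cm$ has the following properties, for every pure strategy of player 2 and every $\delta$ with $\delta^N\ge1/2$.
\begin{enumerate}
\item[(a)] Along every path, $\sum_{t<N}|\pi_t(y_t)-w|\le Cm$ and $\nu\cdot\sum_{t<N}(\pi_t(y_t)-w)\ge cm$.
\item[(b)] $\E[\sum_{t<N}\delta^tQ_t(a_t,b_t)]\le-c\,\E[J]$.
\item[(c)] $Q_t(\ah,b)\le C\,\one\{b\ne s_t\}$ for all $t$ and $b$.
\item[(d)] The distributions of the block's signals under the two types differ by at most $C\,\E[J]/m$ in total variation.
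\end{enumerate}
\end{lemma}

\begin{proof}
A block that satisfies (a) for $\nu$ satisfies it, with $c/2$ in place of $c$, for all unit vectors within $c/(2C)$ of $\nu$. By compactness, it suffices to treat each $\nu$ with its own constants.

\paragraph{Step 1.} Suppose $\nu\ne(0,-1)$. I find an action $b^*$ and an assessment $\pi$ satisfying \eqref{eq:assess}, with $\nu\cdot\pi(y)>\nu\cdot w$ for all $y$ and $Q(\ah,b)<0$ for all $b\ne b^*$. Repeating them for $m$ periods while player 1 plays $\ah$ then gives (a)--(d).

If $\nu=(0,1)$, take $b^*=\bh$, let $\pi^1$ be the estimator of $u$, and let $\pi^2\equiv v(\ah,\bh)$.

If $\nu=(\pm1,0)$, the definitions of $\underline U$ and $\overline U$ give $(b^*,\pi^1)\in\Pi$ with $\nu_1\pi^1(y)>\nu_1w_1$ for all $y$. Let $\pi^2$ be the estimator of $v(a,b)+\one\{b\ne b^*\}$.

If $\nu_1\nu_2\ne0$, choose $b^*$ so that $w^*:=(u(\ah,b^*),v(\ah,b^*))$ satisfies $\nu\cdot w^*>\nu\cdot w$. Let $\pi^1$ be the estimator of $u(a,b)+M\one\{b\ne b^*\}$, and put $\pi^2:=w_2^*-(\nu_1/\nu_2)(\pi^1-w_1^*)$. Then $\nu\cdot\pi\equiv\nu\cdot w^*$. For $b\ne b^*$, $Q(\ah,b)$ is $M\nu_1/\nu_2$ plus a term not involving $M$, so a suitable $M\in\R$ makes all of these negative.

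\paragraph{Step 2.} Now let $\nu=(0,-1)$. I construct the block. Put $\gamma:=(w_2-V)/4$, and let $b^\circ$ minimize $v(\ah,\cdot)$. Lemma~\ref{lem:V}(i) gives $v(\ah,b^\circ)\le V$.

In $\R^{S\times Y}$, consider the convex hull of the vectors $(\ah(a)\rho_{a,b}(y))_{a,y}$ with $b\ne b^\circ$. By full dependence, it is disjoint from the subspace $\{(z(y)p(a\mid y,b^\circ))_{a,y}:z\in\R^Y\}$. Strict separation gives $f:S\times Y\to[-1,1]$ and $\kappa>0$ such that $\overline f(y,b):=\sum_ap(a\mid y,b)f(a,y)$ satisfies
\begin{equation}\label{eq:stat}
\overline f(y,b^\circ)=0\ \text{ for all }y,\qquad\E_{\ah,b}[\overline f(y,b)]\ge\kappa\ \text{ for all }b\ne b^\circ.
\end{equation}

The block consists of $K$ slots of $m$ periods, followed by one audit period. Throughout, $\pi_t^1$ is the estimator of $u$. There are two kinds of slot.
\begin{itemize}
\item In a \emph{punishment slot}, the strategies of Proposition~\ref{prop:punish} with $V'=V+\gamma$ are started afresh, and $\pi_t^2$ is the estimator of $v(a,b)+\gamma\one\{b\ne s_t\}$. Thus $Q_t(a,b)=-\gamma\one\{b\ne s_t\}$.
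\item In a \emph{test slot}, player 1 plays $\ah$, $s_t=b^\circ$, and $\pi_t^2\equiv v(\ah,b^\circ)$. Thus $Q_t(\ah,b)\le C_1\one\{b\ne s_t\}$, where $C_1:=\max v-\min v$.
\end{itemize}
Let $X$ be the running sum of $\pi_t^2(y_t)-V-3\gamma$ in the block. When a punishment slot other than the $K$th slot ends with $X>0$, the next $\ell$ slots, or as many as remain, are test slots and together form a \emph{test}. All other slots are punishment slots.

Let $F$ be the sum of $f(a_t,y_t)$ over the last test of the block, with $F:=0$ if there is none. Then $|F|\le\ell m$. In the audit period, player 1 plays $\ah+Fd/(\ell m)$, $s_t=\bh$, and $\pi_t^2$ is the estimator of $v(a,b)+\Lambda\ell m\chi(a)+\one\{b\ne\bh\}$. Thus
\begin{equation}\label{eq:audit}
Q_t(a,b)=-\Lambda\ell m\chi(a)-\one\{b\ne\bh\}.
\end{equation}
The constants $\ell$, $\Lambda$, and $K$ are chosen below and do not depend on $m$ or $\delta$. Conditions \eqref{eq:assess} and (c) hold by construction.

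Player 1's actions in tests do not enter his strategy before the audit. Given player 2's history at the audit, each of them therefore has distribution $p(\cdot\mid y_t,b_t)$. So the conditional mean of $F$ is the sum of $\overline f(y_t,b_t)$ over the last test. By \eqref{eq:stat}, it vanishes if she has not deviated. Together with Proposition~\ref{prop:punish}(i), this shows that his strategy is covert.

\paragraph{Step 3.} Tests rarely recur. Over a punishment slot, $X/m$ changes by at most a constant $C_0$ in absolute value. By Proposition~\ref{prop:punish}(ii), the conditional mean of this change is at most $-\gamma$ under every strategy of player 2. With $\zeta:=2\gamma/C_0^2$, Hoeffding's lemma makes $e^{\zeta X/m}$ a supermartingale across consecutive punishment slots. Over a test slot, $X/m$ falls by at least $3\gamma$. Choose $\ell$ so that
\[
3\gamma\ell\ge C_0\qquad\text{and}\qquad e^{\zeta(C_0-3\gamma\ell)}\le\kappa/2.
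\]
Then every punishment slot starts with $X\le0$, every slot ends with $X\le C_0m$, and every test of full length ends with $X\le(C_0-3\gamma\ell)m$. By the maximal inequality for nonnegative supermartingales, given any history at the end of a test, another test occurs with probability at most $\kappa/2$.

\paragraph{Step 4.} I prove (b) and (a). Let $J_i$ be the number of deviations in the $i$th test, and let $\overline F_i$ be the sum of $\overline f(y_t,b_t)$ over it. Both are zero if that test does not occur. By \eqref{eq:stat}, $\E[\overline F_i]\ge\kappa\E[J_i]$ and $|\overline F_i|\le J_i$. Step 3 gives
\[
\E[F]=\sum_i\E\bigl[\overline F_i\,\one\{\text{test $i$ is the last}\}\bigr]\ge\sum_i\Bigl(\E[\overline F_i]-\frac\kappa2\E[J_i]\Bigr)\ge\frac\kappa2\sum_i\E[J_i].
\]
The first term of \eqref{eq:audit} has mean $-\Lambda\E[F]$, and all discount weights lie in $[1/2,1]$. Take $\Lambda:=4(C_1+1)/\kappa$. This term and the test slots then contribute at most $-\sum_i\E[J_i]$ in total to the sum in (b). Every deviation outside the tests contributes at most $-\min\{\gamma,1\}/2$. This proves (b).

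Assessments are bounded by a constant before the audit, and $|\pi_t-w|\le C_2m$ at the audit, where $C_2$ does not depend on $K$. Since $w_2=V+4\gamma$,
\[
\sum_{t<N}(\pi_t^2(y_t)-w_2)\le C_0m-\gamma Km+C_2m.
\]
Taking $K\ge(C_0+C_2+1)/\gamma$ proves (a).

\paragraph{Step 5.} I prove (d). Let $j_t$ count the deviations in the block before $t$. If $j_t=0$, or if $t$ lies in a test slot, then $\alpha_t=\ah$. If $j_t\le c_0m$ and $t$ lies in a punishment slot, then $\|\alpha_t-\ah\|\le e^{-c_0m}$ by Proposition~\ref{prop:punish}(iii). At the audit, $\|\alpha_t-\ah\|\le\|d\|j_t/(\ell m)$. Since $N=Km+1$, there is a constant $C_3$ such that, along every path,
\[
\sum_{t<N}\|\alpha_t-\ah\|\,\one\{j_t\le c_0m\}\le C_3J/m.
\]
Consider the signal process that draws $y_t$ from $\rho_{\alpha_t,b_t}$ while $j_t\le c_0m$, and from $\rho_{\ah,b_t}$ afterwards. Its total-variation distance from the normal type's process is at most $P(J>c_0m)\le\E[J]/(c_0m)$. Coupling period by period shows that its distance from the commitment type's process is at most $C_3\E[J]/m$. This proves (d).
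\end{proof}

I now join blocks into an equilibrium. For a small $\eta>0$, to be chosen independently of $\delta$, put $m:=\lfloor\eta/(1-\delta)\rfloor$. For $\delta$ near one, Lemma~\ref{lem:block} applies and $(1-\delta)m\ge\eta/2$. Every block has $\delta^N\ge1-C\eta$, which is at least $1/2$ for small $\eta$.

Define a public state $z\in\R^2$, initially zero. In state $z$, play afresh the block for $\nu=z/|z|$, choosing any $\nu$ if $z=0$. Then move to
\[
z':=\delta^{-N}(z-\xi),\qquad\xi:=\frac1m\sum_{t<N}\delta^t(\pi_t(y_t)-w),
\]
with dates counted within the block. By (a), $|\xi|\le C$ and $\nu\cdot\xi\ge c-C^2\eta\ge c/2$ for small $\eta$. Hence $|z-\xi|^2\le|z|^2-c|z|+C^2$. Fix $R>\max\{C,C^2/c\}$. For $|z|\le R$, convexity bounds the right side by $\max\{C^2,R^2-cR+C^2\}<R^2$. For small $\eta$, therefore, $|z|\le R$ implies $|z'|\le R$. Fix such an $\eta$. The state is then bounded, and telescoping gives
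\begin{equation}\label{eq:identity}
(1-\delta)\sum_{t=0}^\infty\delta^t\pi_t(y_t)=w\qquad\text{along every signal path.}
\end{equation}

Let $(\sigma^1,s)$ be the resulting profile. The strategy $\sigma^1$ is covert given $s$. By \eqref{eq:assess} and \eqref{eq:identity}, the payoff vector is $w$, and no strategy of player 1 earns more than $w_1$ against $s$.

It remains to check an arbitrary pure strategy of player 2. By \eqref{eq:identity}, her payoff against either type is $w_2$ plus $1-\delta$ times the expectation of $\sum_t\delta^tQ_t(a_t,b_t)$. Let block $i$ start at date $t_i$ and contain $J^i$ deviations. Put
\[
\mathcal N:=\sum_t\delta^t\one\{b_t\ne s_t\},\qquad \mathcal J:=\E\Bigl[\sum_i\delta^{t_i}J^i\Bigr]\ge\E[\mathcal N].
\]
Against the normal type, the expectation of $\sum_t\delta^tQ_t$ is at most $-c\mathcal J$, by (b). Against the commitment type, it is at most $C\,\widehat\E[\mathcal N]$, by (c), where $\widehat\E$ denotes expectation under that type.

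To bound $\widehat\E[\mathcal N]$, let $\E^i$ denote expectation when player 1 follows $\sigma^1$ before block $i$ and plays $\ah$ from then on. Numbering blocks from zero, $\E^0=\widehat\E$ and $\E^i[\mathcal N]\to\E[\mathcal N]$. The variable $\mathcal N$ is a function of the signals, and its terms from date $t_i$ on sum to at most $\delta^{t_i}/(1-\delta)$. The processes behind $\E^i$ and $\E^{i+1}$ differ only in the conditional distribution of the signals in block $i$. By (d),
\[
\E^i[\mathcal N]-\E^{i+1}[\mathcal N]\le\frac{C}{(1-\delta)m}\,\E[\delta^{t_i}J^i]\le\frac{2C}{\eta}\,\E[\delta^{t_i}J^i].
\]
Summing over $i$ gives $\widehat\E[\mathcal N]\le(1+2C/\eta)\mathcal J$. Her gain from deviating is therefore at most
\[
(1-\delta)\bigl[\mu_0C(1+2C/\eta)-(1-\mu_0)c\bigr]\mathcal J.
\]
This is nonpositive for $\mu_0\le\overline\mu:=c/[c+C(1+2C/\eta)]$, a threshold that does not depend on $\delta$.\qed

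\subsection{Proof of Proposition~\ref{prop:robust}}

The only point of $\cH$ with $w_2\ge\widehat v$ is $(\widehat u,\widehat v)$. Since $\widehat u<\underline u$, compactness gives $\ve>0$ such that $w_2\le\widehat v-\ve$ whenever $w\in\cH$ and $w_1\ge\underline u$. As a supremum of continuous functions of $\rho$, $V$ is lower semicontinuous in $\rho$. It equals $\widehat v$ under independence, by Lemma~\ref{lem:V}(ii). Nearby, therefore, Assumption~\ref{as:mon} holds, $V>\widehat v-\ve$, and $\cW^+$ is empty. Theorem~\ref{thm:bound}(i) gives $P(\mu_\infty>0)=0$.\qed

\subsection{Proof of Proposition~\ref{prop:fragile}}

I first show that $V<\widehat v$. Fix $b\ne\bh$. By Lemma~\ref{lem:V}(iii), there is $\lambda_0$ such that $g_\lambda(b)\le G_{\lambda_0}(b)<\widehat v$ for all $\lambda\ge\lambda_0$. For $\lambda\le\lambda_0$, consider $g_\lambda(\bh)$. If $\beta\ne\bh$, taking $\alpha=\ah$ shows that the inner minimum in \eqref{eq:V} is below $\widehat v$. If $\beta=\bh$, move $\alpha$ a distance $\ve$ from $\ah$ within $\Delta(S)$, in a direction that lowers $v(\cdot,\bh)$. The payoff falls linearly in $\ve$, while $\Gamma_{\bh}(\alpha,\bh)=O(\ve^2)$, so the inner minimum is again below $\widehat v$. Continuity and compactness in $(\lambda,\beta)$ give $\max_{\lambda\le\lambda_0}g_\lambda(\bh)<\widehat v$. Thus $V<\widehat v$.

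Every $(b,\pi)\in\Pi$ satisfies $\min_y\pi(y)\le u(\ah,b)\le\max_y\pi(y)$. Since $\underline U<\widehat u<\overline U$, there are actions $b^-$ and $b^+$ with $u(\ah,b^-)<\widehat u<u(\ah,b^+)$. Both give player 2 less than $\widehat v$, so their payoff vectors and $(\widehat u,\widehat v)$ are not collinear. The convex set $\cH$ therefore has interior points arbitrarily close to $(\widehat u,\widehat v)$. The inequalities defining $\cW$ are strict at $(\widehat u,\widehat v)$, so those points, when close enough, are interior to $\cW$.\qed

\begin{thebibliography}{99}

\bibitem[Abreu et~al.(1990)]{APS}
Abreu, D., D.~Pearce, and E.~Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.

\bibitem[Blackwell(1956)]{Blackwell}
Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6, 1--8.

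\bibitem[Blackwell and Dubins(1962)]{BD}
Blackwell, D. and L.~Dubins (1962). Merging of opinions with increasing information. \emph{Annals of Mathematical Statistics} 33, 882--886.

\bibitem[Cripps et~al.(2004)]{CMS04}
Cripps, M.~W., G.~J. Mailath, and L.~Samuelson (2004). Imperfect monitoring and impermanent reputations. \emph{Econometrica} 72, 407--432.

\bibitem[Cripps et~al.(2007)]{CMS07}
Cripps, M.~W., G.~J. Mailath, and L.~Samuelson (2007). Disappearing private reputations in long-run relationships. \emph{Journal of Economic Theory} 134, 287--316.

\bibitem[Ekmekci(2011)]{Ek}
Ekmekci, M. (2011). Sustainable reputations with rating systems. \emph{Journal of Economic Theory} 146, 479--503.

\bibitem[Ekmekci et~al.(2012)]{EGW}
Ekmekci, M., O.~Gossner, and A.~Wilson (2012). Impermanent types and permanent reputations. \emph{Journal of Economic Theory} 147, 162--178.

\bibitem[Ely and V{\"a}lim{\"a}ki(2002)]{EV}
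Ely, J.~C. and J.~V{\"a}lim{\"a}ki (2002). A robust folk theorem for the prisoner's dilemma. \emph{Journal of Economic Theory} 102, 84--105.

\bibitem[Fudenberg and Levine(1992)]{FL92}
Fudenberg, D. and D.~K. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. \emph{Review of Economic Studies} 59, 561--579.

\bibitem[Fudenberg and Levine(1994)]{FL94}
Fudenberg, D. and D.~K. Levine (1994). Efficiency and observability with long-run and short-run players. \emph{Journal of Economic Theory} 62, 103--135.

\bibitem[Fudenberg et~al.(1994)]{FLM}
Fudenberg, D., D.~K. Levine, and E.~Maskin (1994). The folk theorem with imperfect public information. \emph{Econometrica} 62, 997--1039.

\bibitem[Gossner(2011)]{Gossner}
Gossner, O. (2011). Simple bounds on the value of a reputation. \emph{Econometrica} 79, 1627--1641.

\bibitem[Gossner and Tomala(2007)]{GT}
Gossner, O. and T.~Tomala (2007). Secret correlation in repeated games with imperfect monitoring. \emph{Mathematics of Operations Research} 32, 413--424.

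\bibitem[Kandori and Obara(2006)]{KO}
Kandori, M. and I.~Obara (2006). Efficiency in repeated games revisited: The role of private strategies. \emph{Econometrica} 74, 499--519.

\bibitem[Kreps and Wilson(1982)]{KW}
Kreps, D.~M. and R.~Wilson (1982). Reputation and imperfect information. \emph{Journal of Economic Theory} 27, 253--279.

\bibitem[Liu and Skrzypacz(2014)]{LS}
Liu, Q. and A.~Skrzypacz (2014). Limited records and reputation bubbles. \emph{Journal of Economic Theory} 151, 2--29.

\bibitem[Mailath et~al.(2002)]{MMS}
Mailath, G.~J., S.~A. Matthews, and T.~Sekiguchi (2002). Private strategies in finitely repeated games with imperfect public monitoring. \emph{Contributions to Theoretical Economics} 2(1).

\bibitem[Milgrom and Roberts(1982)]{MR}
Milgrom, P. and J.~Roberts (1982). Predation, reputation, and entry deterrence. \emph{Journal of Economic Theory} 27, 280--312.

\bibitem[Ozdogan(2014)]{Ozd}
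Ozdogan, A. (2014). Disappearance of reputations in two-sided incomplete-information games. \emph{Games and Economic Behavior} 88, 211--220.

\bibitem[Sion(1958)]{Sion}
Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176.

\bibitem[Vong(2026)]{Vong}
Vong, A. (2026). The empirical content of reputation effects. arXiv preprint.

\end{thebibliography}

\end{document}
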